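# Asynchronous Soundness Meets Iris

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof in concurrent separation logic explains who owns each piece of memory, and one expects the explanation not to depend on how unsynchronized threads are scheduled. Melliès and Stefanesco made this precise for first-order programs in their asynchronous soundness theorem, and asked for a higher-order version connected to Iris. We prove such a theorem for a logic with higher-order store, dynamic threads, atomic cells, impredicative invariants and higher-order ghost state. Its range depends on the order of two quantifiers in the definition of ghost updates. When the outcome of an update is chosen before the frame, the theorem holds for every notion of permission, and step indices measure causal depth. When it is chosen after the frame, as in Iris, the theorem holds if and only if the full permission cannot be split.

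## 1 Introduction

Picture the executions of a concurrent program as paths in a graph. A proof in concurrent separation logic (CSL) [3, 4] describes a second graph lying above the first, whose nodes also say how the memory is divided among threads and locks. Suppose that two threads take one step each, $u$ and then $v$, without synchronizing:

$$
\begin{array}{ccc}
z & \xrightarrow{\;u\;} & z_1\\
{\scriptstyle v}\big\downarrow & & \big\downarrow{\scriptstyle v}\\
z_1' & \xrightarrow{\;u\;} & z_2
\end{array}
$$

Two properties are expected of the upper graph. Every step of the program should lift to it, which is the *1-fibration* property. Every path $z\to z_1\to z_2$ as above should be completed by a node $z_1'$, which is the *2-fibration* property. We call a graph with both properties a *witness*. A program with a witness is safe and free of data races, and we shall see that the converse fails.

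The *asynchronous soundness theorem* of Melliès and Stefanesco [1] provides a witness for every proof of first-order CSL. They later rebuilt the theorem using template games [2], and left as a main challenge its extension to higher-order CSL, together with its relationship to Iris [5]. This is the problem we address.

***Step indices.*** Our language is an untyped λ-calculus with higher-order references, forks and atomic cells. Each cell carries an invariant, which is an arbitrary proposition and may mention Hoare triples or other invariants. Such logics are modelled with a *step index*, which usually decreases at each step of the whole machine. This is at odds with the square above: the proof justifies $v$ at a lower index than $u$, so $v$ cannot be moved to the front. We give each thread and each cell its own index, and let indices meet only at synchronizations:

$$\boxed{\text{step index}\;=\;\text{bound on causal depth}}$$

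***The order of two quantifiers.*** A more serious difficulty comes from ghost state. A thread may replace its ghost resource $g$ by $g'$ provided that it stays compatible with the resource $f$ of everyone else. This can be read in two ways:

$$\text{uniform update: }\ \exists g'\,\forall f \qquad\qquad \text{Iris update: }\ \forall f\,\exists g'.$$

With the first reading, the whole theorem survives the move to higher order.

**Theorem A.** *With uniform updates, every proved program has a witness, for every permission monoid and every algebra of ghost state. The nodes of the witness carry resources satisfying the assertions of the proof, and the program may run against an arbitrary environment that respects ownership and invariants.*

With the second reading, the outcome $g'$ may reveal what a concurrent thread has done. Whether this does any harm depends on the permissions.

**Theorem B.** *Fix a permission monoid, and use Iris updates. The following are equivalent:*

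1. *for every algebra of ghost state, every proved closed program has a witness;*
2. *the full permission is not the sum of two permissions.*

***From one dimension to two.*** The positive half of Theorem B rests on a principle that does not mention any logic. An exclusively owned location travels along a causal chain of steps. We can therefore reschedule an execution, separately for each location, so that every decision about that location is taken when only its causal past has happened:

$$\boxed{\text{exclusive ownership}\;+\;\text{1-fibration}\;\Longrightarrow\;\text{witness}}$$

When a permission is split, two concurrent threads take decisions about the same location, and a ghost update can coordinate them. We exhibit a program with four threads which has such a proof and has no witness over any permission monoid. The same program shows that asynchronous soundness fails for the unrestricted invariants of Iris, even with exclusive ownership.

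***Scope.*** We interpret valid triples directly. We do not construct the compositional model based on differential linear logic that [2] suggests as a route to the theorem. The witness in Theorem B records the ownership of memory only, and not the ghost state.

***Synopsis.*** We describe the machine models in §2, separated states in §3 and the logic in §4. Proofs are interpreted in §5. Theorem A is established in §6 and Theorem B in §7. Related works are discussed in §8, and §9 concludes.

## 2 The stateful and stateless machine models

### 2.1 The language

We use an untyped call-by-value λ-calculus with recursive functions, pairs, integers, Booleans and conditionals. Its values also include *locations* $\ell$ and *atomic cells* $r$, both of which may store any value. The instructions are

$$m ::= \mathsf{flip}\mid \mathsf{ref}\,v\mid\ !\ell\mid \ell:=v\mid \mathsf{cell}\,v\mid o(r,v)\mid \mathsf{fork}\,e .$$

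The instruction $\mathsf{flip}$ returns $0$ or $1$. The symbol $o$ ranges over a fixed set of functions $\mathit{Val}\times\mathit{Val}\to\mathit{Val}$ containing $\mathsf{swap}(w,v)=v$. The instruction $o(r,v)$ atomically replaces the content $w$ of $r$ by $o(w,v)$ and returns $w$. This covers atomic reads, compare-and-set and fetch-and-add. Memory is never deallocated.

A closed expression is a value, or is uniquely of the form $K[e_0]$ with $K$ an evaluation context and $e_0$ a pure redex or an instruction, or else is *stuck*.

A *configuration* consists of finitely many named threads, finitely many cells with their contents, and a finite heap $\sigma$. Its threads and cells are its **agents**. A *step* is labelled by the thread that takes it, the instruction or pure reduction performed, and its outcome. The name of a new location, cell or thread is any name not yet allocated, and is part of the outcome.

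The **participants** of a step are its thread, together with the cell it creates or accesses, or the thread it forks. Two steps **conflict** if they access the same location and at least one of them assigns or allocates it. A thread that is stuck, or that accesses a nonexistent location or cell, takes an *error step* to a node $\mathsf{Err}$.

As in [1, 2], we also allow **Frame** threads. They have no code, may perform any instruction that causes no error, and fork only Frame threads. The other threads are **Code** threads. A *closed program* $e$ starts from the configuration with one Code thread running $e$ and nothing else. Its *executions* are the paths from that configuration.

### 2.2 The two asynchronous graphs

An **asynchronous graph** is a directed graph with a symmetric set of *tiles*. A tile is a pair of paths of length two with the same endpoints. Morphisms preserve tiles.

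The **stateful model** $\mathbb S$ has the configurations and $\mathsf{Err}$ as nodes, and the steps as edges. Two paths with the same endpoints, labelled $uv$ and $vu$, form a tile when $u$ and $v$ are not errors, have disjoint participants, and do not conflict.

The **stateless model** $\mathbb L$ is obtained by deleting the heap. A read may return any value, an allocation may return any location, and any thread may take an error step. The condition on conflicts is dropped. Thus any two consecutive non-error steps with disjoint participants form one side of a tile of $\mathbb L$. Forgetting the heap is a morphism $\mathbb S\to\mathbb L$.

Following [1], a morphism $G\to\mathbb S$ is a **Code 1-fibration** if, for every node $z$ of $G$, every Code step from the image of $z$ lifts to an edge from $z$. A morphism $G\to\mathbb L$ is a **2-fibration** if, for every path of length two in $G$, every tile having its image as a side lifts to a tile having the path as a side.

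## 3 Separated states

A **permission monoid** [6] is a set with a partial, commutative and associative operation $+$, and an element $\top$ such that $\top+p$ is never defined. Examples are $\{\top\}$, which gives exclusive ownership, and the interval $(0,1]$. We call $\top$ **divisible** if $\top=p+q$ for some $p,q$.

A *logical heap* is a finite partial map from locations to pairs of a permission and a value. The product of two logical heaps is their union. At a common location the values must agree and the permissions are added; otherwise the product is undefined.

A **separated state** over a configuration gives a logical heap $h_\alpha$ to each agent $\alpha$. We require that the product of these heaps is defined, and equals $\sigma$ once permissions are erased.

A **legal move** over a non-error step changes only the heaps of the participants. Let $h$ and $h'$ be the products of their heaps before and after the step, a new agent contributing nothing to $h$. We require:

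- for a read of $\ell$, that $\ell\in\operatorname{dom}h$ and $h'=h$;
- for an assignment $\ell:=v$, that $h$ has permission $\top$ at $\ell$ and $h'=h[\ell\mapsto(\top,v)]$;
- for an allocation of $\ell$ with value $v$, that $h'=h[\ell\mapsto(\top,v)]$;
- for any other step, that $h'=h$.

The result is again a separated state, because no other agent holds a location that is assigned or allocated. Separated states and legal moves form an asynchronous graph $\mathbf{Sep}$, whose tiles are the squares lying above tiles of $\mathbb S$.

**Lemma 3.1.** *If two consecutive legal moves lie above steps $u,v$ with disjoint participants, then $u$ and $v$ do not conflict, and $uv$ is a side of a tile of $\mathbb S$.*

*Proof.* Suppose that both steps access $\ell$. Then $v$ is not an allocation, since $\ell$ already exists. In the intermediate state both threads hold a permission on $\ell$, and a thread that assigns or allocates $\ell$ holds $\top$. So both steps are reads. The steps therefore change disjoint parts of the configuration, neither changes what the other reads, and the names they create are distinct. They can be performed in the opposite order with the same labels and the same result. ∎

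**Definition 3.2.** A **witness** for a closed program is a morphism $G\to\mathbf{Sep}$, over some permission monoid, such that $G$ has a node above the initial configuration, $G\to\mathbb S$ is a Code 1-fibration, and $G\to\mathbb L$ is a 2-fibration.

Every execution lifts to a witness. Since $\mathbf{Sep}$ has no error node, the program is safe. By Lemma 3.1, it has no data race, that is, no two consecutive conflicting steps with disjoint participants.

## 4 A higher-order logic with two update modalities

### 4.1 Resources and propositions

We use the model of Iris [5], and recall the facts that we need.

A unital *camera* is a commutative monoid with equivalences $=_n$ and validity predicates $\checkmark_n$, both of which become stronger as $n$ grows. Product and validity respect $=_n$, and $\checkmark_n(a\cdot b)$ implies $\checkmark_n(a)$.

A *proposition* is a relation $a\vDash_n P$, considered only when $\checkmark_n(a)$. It is preserved by lowering $n$, by $=_n$, and by multiplying $a$ with a compatible resource. Quantifiers have their usual meaning at each index, and:

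- $a\vDash_n P*Q$ iff $a=_n b\cdot c$ with $b\vDash_n P$ and $c\vDash_n Q$;
- $a\vDash_n P\mathbin{-\!\!*}Q$ iff $a\cdot b\vDash_k Q$ whenever $k\le n$, $\checkmark_k(a\cdot b)$ and $b\vDash_k P$;
- $a\vDash_{n+1}\triangleright P$ iff $a\vDash_n P$, and $\triangleright P$ always holds at index $0$.

The camera may itself mention propositions under the type-level later $\blacktriangleright$. The resulting domain equation has a solution, and definitions guarded by $\triangleright$ have unique fixed points [5].

Our resources are triples $a=(h,i,g)$:

- $h$ is a logical heap. Here $=_n$ is equality, and undefined products are invalid.
- $i$ is a finite map from cells to the agreement camera on $\blacktriangleright(\mathit{Val}\to\mathit{Prop})$.
- $g$ lies in an arbitrary unital camera of **ghost state**, which may also depend on $\blacktriangleright\mathit{Prop}$.

The proposition $\ell\mapsto_p v$ asserts ownership of the heap $[\ell\mapsto(p,v)]$, and $\mathsf{own}(g)$ asserts ownership of $g$. The proposition $\mathsf{inv}(r,I)$ asserts ownership of the singleton map $\iota(r,I)$ sending $r$ to $I$. This map is valid and idempotent, and has the following *agreement property*: if $\iota(r,I)\cdot\iota(r,J)$ is valid at index $k+1$, then $I(w)$ and $J(w)$ hold of the same resources at index $k$, for every $w$.

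### 4.2 The two update modalities

Write $g\rightsquigarrow_n g'$ if $\checkmark_k(g\cdot f)$ implies $\checkmark_k(g'\cdot f)$ for all $k\le n$ and all $f$. This relation is reflexive and transitive, respects $=_n$, and is preserved by multiplying both sides by a common factor.

We define $(h,i,g)\vDash_n\ \Rrightarrow P$ in two ways.

- **Uniform update.** There is $g'$ such that $g\rightsquigarrow_n g'$ and $(h,i,g')\vDash_n P$.
- **Iris update.** For all $k\le n$ and $f$ with $\checkmark_k(g\cdot f)$, there is $g'$ such that $\checkmark_k(g'\cdot f)$ and $(h,i,g')\vDash_k P$.

The second is the basic update modality of [5], acting on the ghost component. Both are monotone and non-expansive, and satisfy

$$P\vdash\ \Rrightarrow P,\qquad \Rrightarrow\Rrightarrow P\vdash\ \Rrightarrow P,\qquad Q\,*\Rrightarrow P\vdash\ \Rrightarrow(Q*P).$$

The uniform modality supports every frame-preserving update with a single outcome. It also supports the allocation of ghost names: a thread owns exclusive tokens for infinitely many unused names, divides them when it forks, and updates a token to any valid element.

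### 4.3 Weakest preconditions

Fix either modality. We set $\mathsf{wp}\,v\,\{\Phi\}=\ \Rrightarrow\Phi(v)$, and $\mathsf{wp}\,e\,\{\Phi\}=\mathsf{False}$ for stuck $e$. Otherwise $\mathsf{wp}\,K[e_0]\,\{\Phi\}=\ \Rrightarrow W$, where $W$ is given below and $\Psi(e')$ abbreviates $\mathsf{wp}\,K[e']\,\{\Phi\}$.

| $e_0$ | $W$ |
|---|---|
| pure redex with reduct $e'$ | $\triangleright\Psi(e')$ |
| $\mathsf{flip}$ | $\triangleright(\Psi(0)\wedge\Psi(1))$ |
| $\mathsf{ref}\,v$ | $\triangleright\forall\ell.\ \ell\mapsto_\top v\mathbin{-\!\!*}\Psi(\ell)$ |
| $!\ell$ | $\triangleright\exists p,w.\ \ell\mapsto_p w*(\ell\mapsto_p w\mathbin{-\!\!*}\Psi(w))$ |
| $\ell:=v$ | $\triangleright\exists w.\ \ell\mapsto_\top w*(\ell\mapsto_\top v\mathbin{-\!\!*}\Psi(()))$ |
| $\mathsf{fork}\,e'$ | $\triangleright(\mathsf{wp}\,e'\,\{\mathsf{True}\}*\Psi(()))$ |
| $\mathsf{cell}\,v$ | $\triangleright\forall r.\exists I.\ \mathsf{inv}(r,I)\mathbin{-\!\!*}\ \Rrightarrow(I(v)*\Psi(r))$ |
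| $o(r,v)$ | $\exists I.\ \mathsf{inv}(r,I)*\triangleright\forall w.\ I(w)\mathbin{-\!\!*}\ \Rrightarrow(I(o(w,v))*\Psi(w))$ |

The recursion is guarded. The rules of consequence, framing and sequencing follow by the usual Löb inductions. A spin lock protecting an arbitrary proposition $R$ is a cell with $I(0)=R$ and $I(1)=\mathsf{True}$, and this gives the CSL rules for acquiring and releasing it.

A triple $\{P\}\,e\,\{\Phi\}$ is *valid* if $P\vdash\mathsf{wp}\,e\,\{\Phi\}$. A closed program $e$ is **proved** if $\{\mathsf{own}(g_0)\}\,e\,\{\Phi\}$ is valid for some $\Phi$ and some $g_0$ that is valid at every index.

## 5 The interpretation of the proofs

### 5.1 Annotated states

Fix a main thread and its postcondition $\Phi$. Each agent of a configuration has an **assertion**:

- $\mathsf{wp}\,e\,\{\Phi\}$ for the main thread running $e$;
- $\mathsf{wp}\,e\,\{\mathsf{True}\}$ for any other Code thread running $e$;
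- $\mathsf{True}$ for a Frame thread;
- $\exists I.\ \mathsf{inv}(r,I)*I(w)$ for a cell $r$ containing $w$.

**Definition 5.1.** An **annotated state** gives each agent $\alpha$ a resource $a_\alpha$ and an index $n_\alpha$, such that:

- **(S1)** for every nonempty set $A$ of agents, $\prod_{\alpha\in A}a_\alpha$ is valid at index $\min_{\alpha\in A}n_\alpha$;
- **(S2)** the heap components form a separated state, and the invariant components mention only existing cells;
- **(S3)** $a_\alpha$ satisfies the assertion of $\alpha$ at index $n_\alpha$.

Condition (S1) is what allows a group of agents to reason at its own index, however low the indices of the others may be.

**Definition 5.2.** Let $u$ be a non-error step, and let $k+1\ge1$ be the least index of its existing participants. A **uniform move** over $u$ gives new resources and the index $k$ to the participants, and leaves the other agents unchanged. Write $(h,i,g)$ and $(h',i',g')$ for the products of the resources of the participants before and after. We require:

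- **(M1)** the heap components perform a legal move;
- **(M2)** $i'=_k i$, except that $i'=_k i\cdot\iota(r,I)$ for some $I$ when $u$ creates the cell $r$;
- **(M3)** $g\rightsquigarrow_k g'$;
- **(M4)** each participant satisfies its new assertion at index $k$.

These conditions mention only the label of $u$ and the participants.

**Lemma 5.3.** *A uniform move from an annotated state leads to an annotated state.*

*Proof.* Conditions (S2) and (S3) follow from (M1), (M2) and (M4).

For (S1), it suffices to consider a set $A$ containing a participant. Let $j\le k$ be its least new index. Before the move, the agents of $A$ that are not participants, together with all the existing participants, had indices at least $j$. Their product was therefore valid at $j$.

Replace the old product of the participants by the new one. The heap component stays valid by (M1). The invariant component stays valid by (M2), since a new cell is mentioned nowhere else. The ghost component stays valid by (M3). The product over $A$ is a factor of the result. ∎

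### 5.2 Lifting a step

**Lemma 5.4.** *Let $z$ be an annotated state, and $u$ a Code step whose existing participants have positive indices. Then $u$ is not an error, and:*

*(a) with uniform updates, $u$ lifts to a uniform move from $z$;*

*(b) with Iris updates, if all indices of $z$ equal $k+1$, then $u$ lifts to a legal move leading to an annotated state with all indices equal to $k$.*

*Proof.* Let $k+1$ be the least index of the existing participants. We use their assertions at that index, at which the product of their resources is valid by (S1).

We shall *execute* an update satisfied by a factor of this product. In case (a), this means taking the resource $g'$ given by the definition. In case (b), it means taking the resource given for the frame $f$ made of all the remaining ghost resources in the state. Either way, the heap and invariant components are unchanged and the product stays valid.

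The thread $t$ of $u$ is not stuck, since its assertion is not $\mathsf{False}$. Execute the outer update of its assertion, obtaining a resource $a\vDash_{k+1}W$. If $u$ accesses a location or a cell, then $W$ shows that $a$ mentions it. By (S2) it exists, so $u$ is not an error. We now define the new resources by cases.

*Pure step or flip.* The thread keeps $a$.

*Allocation of $\ell$.* Multiply $a$ by $[\ell\mapsto(\top,v)]$. The product is valid because $\ell$ is new, and it satisfies $\Psi(\ell)$ at index $k$.

*Read.* We have $a=_k x\cdot y$ with $x\vDash_k\ell\mapsto_p w$ and $y$ satisfying the wand. By (S2), the value read is $w$. The thread keeps $a$, which satisfies $\Psi(w)$ at index $k$.

*Assignment.* We have $a=_k x\cdot y$, where $x$ holds $\ell$ with permission $\top$. Hence $y$ does not hold $\ell$. Let $x'$ be $x$ with the new value at $\ell$. The thread takes $x'\cdot y$, which satisfies $\Psi(())$ at index $k$.

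*Fork.* Divide $a$ between the two threads according to the separating conjunction.

*Creation of a cell $r$.* Take the predicate $I$ that $W$ provides for $r$. The product $a\cdot\iota(r,I)$ is valid because $r$ is new, and it satisfies $\Rrightarrow(I(v)*\Psi(r))$ at index $k$. Execute the update and split the result as $b_1\cdot b_2$, with $b_1\vDash_k I(v)$ and $b_2\vDash_k\Psi(r)$. The cell takes $\iota(r,I)\cdot b_1$ and the thread takes $b_2$. Condition (M2) holds because $\iota(r,I)$ is idempotent.

*Operation on a cell $r$ containing $w$.* We have $a=_{k+1}x\cdot y$, where $x\vDash_{k+1}\mathsf{inv}(r,I)$ and

$$y\vDash_k I(w)\mathbin{-\!\!*}\ \Rrightarrow\bigl(I(o(w,v))*\Psi(w)\bigr).$$

The resource of the cell is $(k+1)$-equal to $x'\cdot y'$, where $x'\vDash_{k+1}\mathsf{inv}(r,J)$ and $y'\vDash_{k+1}J(w)$. Since $x\cdot x'$ is valid at $k+1$, agreement gives $y'\vDash_k I(w)$. Apply the wand to $y'$, execute the update, and split the result as $b_1\cdot b_2$, with $b_1\vDash_k I(o(w,v))$ and $b_2\vDash_k\Psi(w)$. The cell takes $x\cdot x'\cdot b_1$ and the thread takes $b_2$.

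In every case no factor has been discarded, and (M1), (M2) and (M4) hold. In case (a), the ghost product has changed only by $=_k$ and by updates of its factors, which gives (M3). In case (b), the product over all agents is valid at $k$. This gives (S1) once every index is lowered to $k$. ∎

## 6 The asynchronous soundness theorem

In this section updates are uniform.

### 6.1 The graph of a specification

A finite index eventually runs out, so we pass to a limit. Fix a non-principal ultrafilter on $\mathbb N$, and say "almost all" with reference to it.

A node of the graph $G_\Phi$ is a sequence $(z^n)$ of annotated states over one configuration. It is defined for almost all $n$ and taken up to equality for almost all $n$. We require that, for every $N$, all indices of $z^n$ exceed $N$ for almost all $n$. There is an edge from $(z^n)$ to $(z'^n)$ above a step $u$ when $z^n\to z'^n$ is a uniform move over $u$ for almost all $n$. The tiles are the squares lying above tiles of $\mathbb S$.

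The ultrapower of the permission monoid is again a permission monoid. A configuration has finitely many agents and locations, so the heap components of a node define a separated state over this ultrapower. For the same reason, edges define legal moves. We obtain morphisms

$$G_\Phi\longrightarrow\mathbf{Sep}\longrightarrow\mathbb S\longrightarrow\mathbb L .$$

If $\{P\}\,e\,\{\Phi\}$ is valid, then a resource satisfying $P$ satisfies the assertion of a main thread running $e$. When that thread reaches a value $v$, its resource satisfies $\Rrightarrow\Phi(v)$. The following statement is thus the precise form of Theorem A.

**Theorem 6.1 (Asynchronous soundness).** *The morphism $G_\Phi\to\mathbb S$ is a Code 1-fibration, and the morphism $G_\Phi\to\mathbb L$ is a 2-fibration. In particular, every proved closed program has a witness.*

### 6.2 Proof of the theorem

***The 1-fibration.*** Take a node $(z^n)$ and a Code step $u$. For almost all $n$ the indices of $z^n$ are positive, so Lemma 5.4(a) lifts $u$ to a uniform move $z^n\to z'^n$. The least index drops by at most one. By Lemma 5.3, $(z'^n)$ is a node.

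***The 2-fibration.*** First consider uniform moves $z\xrightarrow{u}z_1\xrightarrow{v}z_2$ with disjoint participants. By Lemma 3.1, the underlying steps form a tile of $\mathbb S$ with a path $c\xrightarrow{v}c_1'\xrightarrow{u}c_2$. Define $z_1'$ over $c_1'$ by annotating the participants of $v$ as in $z_2$, and all other agents as in $z$.

The existing participants of $v$ have the same resources, indices and assertions in $z$ as in $z_1$. All participants of $v$ have the same ones in $z_1'$ as in $z_2$. Hence $z\to z_1'$ satisfies (M1)–(M4), and $z_1'$ is an annotated state by Lemma 5.3. The same comparison for $u$ shows that $z_1'\to z_2$ is a uniform move.

Now take a path of length two in $G_\Phi$ above a side of a tile of $\mathbb L$. Apply this construction for almost all $n$. Every index of $z_1'^{\,n}$ is an index of $z^n$ or of $z_2^n$, so these states form a node, and we obtain the required tile.

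***The initial node.*** For a proved closed program, let $z^n$ give the main thread the ghost resource $g_0$ and the index $n$. ∎

### 6.3 What a step index measures

The *depth* of a step in an execution is the greatest length of a subsequence that ends with it and in which consecutive steps share a participant. In the presence of forks, an execution whose steps have depth at most $n$ can have length exponential in $n$.

**Corollary 6.2.** *If $g_0$ satisfies $\mathsf{wp}\,e\,\{\Phi\}$ at a single index $n$, then every execution of $e$ whose steps have depth at most $n$ is free of errors and data races.*

*Proof.* Start with index $n$ and lift the steps in order. By induction, the index of an agent is $n$ minus the depth of its last step. A step of depth $d\le n$ thus finds the least index $n-d+1\ge1$ among its existing participants. Lemma 5.4(a) lifts it and gives them the index $n-d$. Lemma 3.1 excludes races. ∎

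## 7 The update modality of Iris

### 7.1 From one dimension to two

An **interleaving discipline** for a closed program assigns a separated state to every execution, over its final configuration, so that extending an execution by one step gives a legal move. In particular no execution ends in an error. The assignment may depend on the entire schedule.

**Theorem 7.1.** *A closed program with an interleaving discipline over $\{\top\}$ has a witness over $\{\top\}$.*

*Proof.* Write $\mathrm{owner}_w(\ell)$ for the agent that holds $\ell$ after the execution $w$.

*Histories.* By Lemma 3.1, exchanging two adjacent steps with disjoint participants turns an execution into an execution with the same final configuration. A *history* is a class of executions modulo these exchanges.

As in trace theory [7], a history $H$ is a partial order on its steps, generated by ordering the steps that share a participant as they occur. Its linearizations are the executions in the class, its downward closed subsets are histories, and the steps of any one agent form a chain. Write ${\downarrow}u$ for the history of the steps below or equal to $u$. For each history $H'$ and each downward closed $H\subseteq H'$, fix once and for all a linearization $\mathrm{lin}(H,H')$ of the difference.

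*The itinerary of a location.* Let $\ell$ be allocated in $H$. We define steps $u_0<u_1<\cdots$ of $H$, linearizations $w_j$ of ${\downarrow}u_j$, and agents $\alpha_j=\mathrm{owner}_{w_j}(\ell)$.

The step $u_0$ is the allocation of $\ell$, and $w_0=\mathrm{lin}(\varnothing,{\downarrow}u_0)$. The step $u_{j+1}$ is the first step of $H$ strictly above $u_j$ in which $\alpha_j$ participates, if there is one, and

$$w_{j+1}=w_j\cdot\mathrm{lin}({\downarrow}u_j,{\downarrow}u_{j+1}).$$

We claim that $\alpha_j$ participates in $u_j$. This is clear for $j=0$. Suppose that it holds for $j$. A step of ${\downarrow}u_{j+1}\setminus{\downarrow}u_j$ involving $\alpha_j$ is comparable with $u_j$, hence lies above it, and hence equals $u_{j+1}$. So $\ell$ stays with $\alpha_j$ until the last step $u_{j+1}$ of $w_{j+1}$. That step is a legal move involving $\alpha_j$, so it leaves $\ell$ with one of its participants. This proves the claim.

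Let $u_k$ be the last step of the itinerary, and put $\mathrm{owner}_H(\ell)=\alpha_k$. No step of $H$ outside ${\downarrow}u_k$ involves $\alpha_k$. Therefore

$$\mathrm{owner}_w(\ell)=\mathrm{owner}_H(\ell)\quad\text{for every linearization } w \text{ of } H \text{ that extends } w_k. \tag{1}$$

*Legality.* Extend $H$ by a step $u$. The itinerary of $\ell$ in $Hu$ begins with its itinerary in $H$, because $u$ comes last for each of its participants and changes no ${\downarrow}u_j$.

- If $\alpha_k$ does not participate in $u$, the itinerary ends there and the owner is unchanged.
- If it does, the itinerary gains the single step $u$, and the new owner participates in $u$.
- If $u$ reads or assigns $\ell$, take $w$ as in (1). Then $wu$ is an execution, so the thread of $u$ is $\mathrm{owner}_w(\ell)=\mathrm{owner}_H(\ell)$.
- A location allocated by $u$ belongs to the thread of $u$.

Hence the passage from $\mathrm{owner}_H$ to $\mathrm{owner}_{Hu}$ is a legal move.

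*The witness.* Let $G$ have the histories as nodes, the extensions $H\to Hu$ as edges, and the squares $Huv=Hvu$ with disjoint participants as tiles. The assignment $H\mapsto\mathrm{owner}_H$ is a morphism $G\to\mathbf{Sep}$, by the above and Lemma 3.1. Every step extends every history from whose final configuration it starts, which gives the 1-fibration. The 2-fibration holds by the definition of histories. ∎

Different locations are traced through different schedules in this proof. The construction works because the conditions on a legal move concern each location separately.

***Proof of Theorem B, (2) ⇒ (1).*** Let $e$ be proved with Iris updates. For each $n$, use Lemma 5.4(b) repeatedly to choose an annotated state for every execution $w$ of length at most $n$, with all indices equal to $n-|w|$. Successive states are related by legal moves.

Allocation creates the permission $\top$, and legal moves preserve the total permission on each location. Since $\top$ is indivisible, each location is held entirely by one agent.

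For a fixed $w$ there are finitely many assignments of locations to agents, so one of them occurs for almost all $n$. These assignments form an interleaving discipline over $\{\top\}$, and Theorem 7.1 applies. ∎

### 7.2 A proved program with no witness

We use cells as mailboxes, with $-1$ meaning empty. The operation `send c v` swaps $v$ into $c$. The operation `recv c` swaps $-1$ into $c$ repeatedly until it obtains another value, which it returns. Let $E$ be the following program.

```
let x = ref 0 in
create cells ar, am, br, bm, rm, each containing -1;
fork ( let a = flip in send ar a; send am a );          (* A *)
fork ( let b = flip in send br b; send bm b );          (* B *)
fork ( let a = recv ar in let b = recv br in            (* R *)
       if a = b then ( !x; send rm 0 ) );
let a = recv am in let b = recv bm in                   (* M *)
( if a = b then recv rm ); x := 1
```

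If the two bits agree, the thread $R$ reads $x$ and the main thread $M$ waits for it. If they differ, $R$ does not read and $M$ does not wait.

**Proposition 7.2.** *The program $E$ has no witness over any permission monoid.*

*Proof.* Suppose that $G$ is a witness. Lift the run of $M$ up to and including its third fork, reaching a node $z$. Let $\pi_A$ be the run of $A$ that flips $0$ and stops just after its swap on `ar`. Let $\pi_B$ be the corresponding run of $B$, stopping after its swap on `br`.

We claim that at the end of *any* lift of $\pi_A$ from $z$, neither $R$ nor `ar` holds a permission on $x$. To see this, continue the lift as follows: finish $A$, run $B$ with the bit $1$, and run $M$ through its assignment. This is possible by the 1-fibration property. At the assignment $M$ holds $\top$, so $R$ and `ar` hold no permission on $x$. They took part in no step of the continuation, which proves the claim. Symmetrically, at the end of any lift of $\pi_B$ from $z$, the cell `br` holds no permission on $x$.

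Now lift $\pi_A\pi_B$ from $z$ to a node $z'$. The steps of $\pi_A$ involve only $A$ and `ar`, and those of $\pi_B$ only $B$ and `br`. By repeated use of the 2-fibration property, $z'$ is also the end of a lift of $\pi_B\pi_A$. The first lift shows that $R$ and `ar` hold no permission on $x$ at $z'$. The second shows the same for `br`.

Run $R$ from $z'$. It receives two equal bits, meeting only `ar` and `br`, and so still holds no permission on $x$. Its read cannot be lifted, a contradiction. ∎

**Proposition 7.3.** *If $\top=p+q$, then $E$ is proved with Iris updates, for a suitable finite camera of ghost state.*

*Proof.* The idea is to give $p$ to $A$ and $q$ to $B$. The thread that performs its ghost update second learns both bits, and passes its permission to $R$ if they agree.

*The camera.* Let $O$ consist of a unit $\varepsilon$, an element $\mathsf{idle}$, elements $\mathsf{done}(a,s)$ for $a,s\in\{0,1\}$, and an absorbing element $\mathsf{bad}$. Each $\mathsf{done}(a,s)$ is idempotent, and every other product of two non-units is $\mathsf{bad}$. We take the monoid $O\times O$, with equality for every $=_n$. A pair is valid when neither component is $\mathsf{bad}$ and:

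- if one component is $\mathsf{idle}$ and the other is $\mathsf{done}(a,s)$, then $s=0$;
- if the pair is $(\mathsf{done}(a,s),\mathsf{done}(b,s'))$, then $s+s'=1$ when $a=b$, and $s+s'=0$ when $a\ne b$.

A factor of a valid pair is obtained by replacing components by $\varepsilon$, so it is valid. The core replaces $\mathsf{idle}$ by $\varepsilon$ and fixes the other elements. Let $g_0=(\mathsf{idle},\mathsf{idle})$.

Write $\mathsf A(a,s)$ for $\mathsf{own}(\mathsf{done}(a,s),\varepsilon)$, and $\mathsf B(b,s)$ for its mirror image. Both are duplicable. For each bit $a$ we have

$$\mathsf{own}(\mathsf{idle},\varepsilon)\ \vdash\ \Rrightarrow\exists s.\ \mathsf A(a,s). \tag{2}$$

Indeed, a compatible frame is $(\varepsilon,\varepsilon)$, $(\varepsilon,\mathsf{idle})$ or $(\varepsilon,\mathsf{done}(b,0))$. Choose $s=1$ in the last case if $a=b$, and $s=0$ otherwise. The mirror image of (2) holds as well.

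*The invariants.* Give each mailbox $c$ the invariant

$$I_c(w)\ =\ (w=-1)\vee\bigl(w\in\{0,1\}*\mathrm{Msg}_c(w)\bigr).$$

By the rule for atomic operations, sending a bit $v$ consumes $\mathrm{Msg}_c(v)$. By the same rule and Löb induction, `recv c` returns a bit $w$ together with $\mathrm{Msg}_c(w)$. Take

$$
\begin{aligned}
\mathrm{Msg}_{\mathtt{ar}}(a)&=\exists s.\ \mathsf A(a,s)*(s=0\ \vee\ x\mapsto_p0),\\
\mathrm{Msg}_{\mathtt{am}}(a)&=\exists s.\ \mathsf A(a,s)*(s=1\ \vee\ x\mapsto_p0),\\
\mathrm{Msg}_{\mathtt{rm}}(w)&=(\exists a.\ \mathsf A(a,1)*x\mapsto_p0)\ \vee\ (\exists b.\ \mathsf B(b,1)*x\mapsto_q0).
\end{aligned}
$$

The messages on `br` and `bm` are defined like the first two, with $\mathsf B$ and $q$.

*The threads.* The thread $A$ starts with $(\mathsf{idle},\varepsilon)$ and $x\mapsto_p0$. After flipping $a$ it applies (2). It sends its permission on `ar` if $s=1$, and on `am` if $s=0$. The thread $B$ is symmetric.

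The thread $R$ receives $\mathsf A(a,s)$ and $\mathsf B(b,s')$. If $a=b$, validity gives $s+s'=1$, so $R$ has received one of the two permissions. It reads $x$ and forwards that permission on `rm`.

The thread $M$ also receives $\mathsf A(a,s)$ and $\mathsf B(b,s')$. If $a\ne b$, then $s=s'=0$ and it has received both permissions. If $a=b$, assume by symmetry that $s=1$ and $s'=0$, so that $M$ has received $q$. The second disjunct of $\mathrm{Msg}_{\mathtt{rm}}$ contradicts $\mathsf B(b,0)$, so $M$ receives $p$ on `rm`. In both cases it holds $p+q=\top$ and may assign $x$. ∎

Propositions 7.2 and 7.3 prove (1) ⇒ (2), which completes the proof of Theorem B. The program $E$ is safe and race-free, by Lemmas 5.4(b) and 3.1. Together with Theorem A, this has a consequence for the logic itself.

**Corollary 7.4.** *When $\top$ is divisible, Iris updates prove strictly more closed programs than uniform updates. No choice of permissions or ghost state, even higher-order, gives a proof of $E$ with uniform updates.*

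### 7.3 Unrestricted invariants

In our logic an invariant belongs to a cell and is opened by the operations on that cell. Iris also lets a thread open an invariant between two steps, without any physical synchronization. This feature alone destroys asynchronous soundness.

**Proposition 7.5.** *With the invariants of Iris, $E$ has a proof using only exclusive permissions and ghost updates with a single outcome.*

*Proof.* Let $A$ and $B$ record their bits in two one-shot ghost variables, and send the resulting duplicable knowledge with their messages. Let $\mathrm{Eq}$ and $\mathrm{Neq}$ assert that both variables are set, to equal and to different bits respectively. These two propositions are incompatible. Give $R$ and $M$ exclusive tokens $T_R$ and $T_M$, and allocate the timeless invariant

$$x\mapsto_\top0\ \vee\ (T_R*\mathrm{Eq})\ \vee\ (T_M*\mathrm{Neq}).$$

If $R$ sees equal bits, it holds $T_R*\mathrm{Eq}$, which refutes the last two disjuncts. It exchanges $T_R*\mathrm{Eq}$ for the location, reads it, and sends it on `rm`. If $M$ sees different bits, it obtains the location from the invariant in the same way. Otherwise it receives the location on `rm`. ∎

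## 8 Related works

The notions of separated state, 1-fibration and 2-fibration are due to Melliès and Stefanesco [1, 2], and Theorem 6.1 is the higher-order counterpart of their theorem. Hayman and Winskel [8] gave an earlier truly concurrent account of first-order CSL using Petri nets.

Logics for dynamically allocated locks go back to Gotsman et al. [9] and to Hobor et al. [10], the latter with a step-indexed model. Cameras, agreement on propositions and frame-preserving updates come from Iris [5], and we claim no novelty for updates with a single outcome. Defining weakest preconditions by cases on the next effect is in the style of [11].

Race freedom for higher-order programs is known, for instance from RustBelt [12]. Trillium [13] extracts relations between execution traces from Iris proofs, and meets a similar problem of passing from finite indices to a limit. Hostert et al. [14] prove completeness theorems for Iris-based logics. These results concern interleavings, and do not provide a division of memory compatible with the exchange of steps.

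Attaching invariants to single atomic locations follows RSL [15] and GPS [16], and the invariant of Proposition 7.5 is an escrow in the sense of GPS. The soundness proofs of those logics annotate execution graphs with resources. A witness asks in addition for annotations that are coherent across all extensions and reorderings of an execution.

The rescheduling in Theorem 7.1 is close in spirit to the treatment of Petri games with a single system player by Finkbeiner and Gölz [17]. Here the role of that player is taken by the ownership of one location. The camera of Proposition 7.3 was suggested by the nonlocal boxes of Popescu and Rohrlich [18], although ours allows signalling.

## 9 Conclusion

Higher-order store, impredicative invariants, higher-order ghost state and step indices are all compatible with asynchronous soundness. Two features of Iris are not, and both let a proof communicate where the program does not. Unrestricted invariants move ownership without synchronization. Updates that depend on the frame move only information, and this matters exactly when two concurrent threads can hold parts of one permission. A natural next step is to build the graphs $G_\Phi$ compositionally, as strategies in a template game model of the higher-order language.
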